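\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}

\title{Frobenius Groups with Generic Galois Extensions over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Frobenius group with abelian kernel, and let $k(G)$ be the field of invariants of its regular representation over an infinite field $k$. Kang proved that $k(G)$ is retract $k$-rational under assumptions on the characteristic and the roots of unity of $k$. We prove that $\Q(G)$ is retract $\Q$-rational if and only if $G$ has no element of order $8$. The main step is a new obstruction for kernels of even order, obtained by reducing a torus to a unipotent group over an imperfect field of characteristic $2$. We also prove that $k(G)$ is always retract $k$-rational if $\ch k>0$ or $\sqrt{-1}\in k$.
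\end{abstract}

\section{Introduction}

Let $k$ be a field and $G$ a finite group. The group $G$ permutes independent variables $x_g$ $(g\in G)$ by left translation, and $k(G)$ denotes the fixed field $k(x_g:g\in G)^G$. Noether's problem is to decide whether $k(G)$ is purely transcendental over $k$. We study a weaker property, due to Saltman, which holds exactly when there is a generic $G$-Galois extension over $k$.

\begin{defn}[\cite{Sa2}]
An extension $K$ of an infinite field $k$ is \emph{retract $k$-rational} if $K$ is the quotient field of a $k$-algebra whose identity map factors through a localized polynomial ring $k[X_1,\dots,X_m][1/f]$.
\end{defn}

\begin{defn}
A \emph{Frobenius group} with \emph{kernel} $N$ and \emph{complement} $H$ is a finite group $G=N\rtimes H$, with $N\ne1$ and $H\ne1$, in which no non-identity element of $H$ commutes with a non-identity element of $N$.
\end{defn}

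Our starting point is the following theorem.

\begin{theorem}[Kang \cite{Ka1}]\label{kang}
Let $G$ be a Frobenius group with abelian kernel and $k$ an infinite field. Then $k(G)$ is retract $k$-rational in each of the following cases.

{\rm(1)} $G$ is solvable of exponent $2^u3^lm$ with $\gcd(m,6)=1$, $\ch k\ne2,3$, and $k$ contains $\zeta_8$, $\zeta_{2^u}$ and $\zeta_{3^l}$.

{\rm(2)} $G$ is not solvable, and either $\ch k=2$, or $\ch k=0$ and $k(\zeta_8)/k$ is cyclic.
\end{theorem}

Kang weakens these assumptions for some types of complements, and gives examples showing that they cannot be dropped in general. Over $\Q$ the answer is known to be negative if $G$ has a quotient $C_8$ (Saltman \cite{Sa1}, Sonn \cite{So}), or if its Sylow $2$-subgroup is generalized quaternion of order $16$ (Serre \cite[Theorem 34.7]{GMS}). Hoshi, Kang and Yamasaki \cite{HKY} extend both results to other fields. Our main result settles the question over $\Q$.

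\begin{theorem}\label{mainQ}
Let $G$ be a Frobenius group with abelian kernel. Then $\Q(G)$ is retract $\Q$-rational if and only if $G$ has no element of order $8$.
\end{theorem}

The hardest case is that of a kernel of even order. Then $G/[G,G]$ has odd order and the Sylow $2$-subgroup is abelian and not cyclic, so none of the negative results above applies.

\begin{theorem}\label{even}
Let $G$ be a Frobenius group with abelian kernel $N$, and let $n$ be the exponent of the Sylow $2$-subgroup of $N$. Suppose that $\ch k=0$ and that $k(\zeta_n)$ has a discrete valuation whose inertia group over $k$ is not cyclic. Then $k(G)$ is not retract $k$-rational.
\end{theorem}

\begin{example}
Let $G=(C_8\times C_8)\rtimes C_3$, where a generator of $C_3$ acts by $(a,b)\mapsto(b^{-1},ab^{-1})$. Then $G$ has no generic Galois extension over $\Q$ or $\Q_2$, or over any number field having a prime of odd ramification index above $2$.
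\end{example}

In the positive direction, all the roots of unity in Theorem \ref{kang}(1) may be replaced by $\sqrt{-1}$, and no characteristic need be excluded.

\begin{theorem}\label{pos}
Let $G$ be a Frobenius group with abelian kernel and $k$ an infinite field. If $\ch k>0$, or $\sqrt{-1}\in k$, or $G$ has no element of order $8$, then $k(G)$ is retract $k$-rational.
\end{theorem}

Put $\eta_m=\zeta_m+\zeta_m^{-1}$. For $\ch k\neq2$ and $n\ge4$ a power of $2$, consider the condition
\[
(*_n)\qquad \eta_n\in k,\quad\text{or}\quad -1\text{ is a sum of two squares in }k(\eta_n).
\]
The proofs of Theorems \ref{mainQ} and \ref{pos} also give the following criterion. The core of a Frobenius complement and the groups $O_l$ are defined in Section 2.

\begin{theorem}\label{odd}
Let $G$ be a Frobenius group whose complement has a generalized quaternion Sylow $2$-subgroup of order $2n$, and let $k$ be an infinite field with $\ch k\ne2$. If $k(G)$ is retract $k$-rational, then $(*_n)$ holds. The converse is true as well, provided that $\eta_{3^l}\in k$ in the case where $\ch k=0$ and the core of the complement is $O_l$.
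\end{theorem}

Sections 2 and 3 collect facts about Frobenius groups and retract rationality. Theorem \ref{even} is proved in Section 4. Over a suitable valued field we attach to an $N$-torsor a point of a unipotent group over the residue field, and we show that a generic such point cannot move in a rational family of $G$-torsors. The use of differential forms in characteristic $p$ to disprove rationality goes back to Koll\'ar \cite{Ko}; see \cite{EV} for an application to Noether's problem for group schemes. Unipotent groups similar to ours occur in \cite{Oe}. Section 5 treats the complements and ends with the proofs of Theorems \ref{mainQ}, \ref{pos} and \ref{odd}. Section 6 describes the two cases which we leave open over general fields.

\medskip\noindent\textbf{Standing notations.}
The field $k$ is infinite. $C_m$ is the cyclic group of order $m$ and $\zeta_m$ is a primitive $m$-th root of unity. $Q_{2n}$ is the generalized quaternion group of order $2n$, where $n\ge4$ is a power of $2$. We write $R_{L/k}$ for Weil restriction, $\Nm$ for the norm, and $(a,b)$, $(a,b,c)$ for symbols in Galois cohomology modulo $2$. If $\ch k\ne2$, then $\HH$ is the quaternion algebra $(-1,-1)$ over $k$, with generators $i,j$.

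\section{Structure of Frobenius groups}

Let $\widehat S_m$ be the double cover of $S_m$ in which transpositions and products of two disjoint transpositions lift to elements of order $4$. Let $\widetilde A_m$ be the preimage of $A_m$. Then $\widetilde A_4/Q_8\simeq C_3$, $\widehat S_4/Q_8\simeq S_3$ and $\widetilde A_5\simeq SL_2(\F_5)$. For $l\ge1$ let $D_{3^l}$ be the dihedral group of order $2\cdot3^l$, and form the fibre products
\[
T_l=\widetilde A_4\times_{C_3}C_{3^l}\simeq Q_8\rtimes C_{3^l},
\qquad O_l=\widehat S_4\times_{S_3}D_{3^l}.
\]
The next theorem is read off from the lists of Zassenhaus and Suzuki; see \cite[Sections 2 and 4]{Ka1}.

\begin{theorem}\label{structure}
Let $G=N\rtimes H$ be a Frobenius group. Then $|N|$ and $|H|$ are coprime, and $N$ is abelian if $|H|$ is even. Moreover $H=Z\rtimes H_0$, where $Z$ is a Hall subgroup of odd order with cyclic Sylow subgroups, and $H_0$ is one of
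\[
C_{2^u}\ (u\ge0),\quad Q_{2n},\quad T_l,\quad O_l,\quad\widetilde A_5,\quad\widehat S_5.
\]
The groups $[Z,Z]$ and $Z/[Z,Z]$ are cyclic of coprime orders.
\end{theorem}

We call $H_0$ the \emph{core} of $H$.

\begin{theorem}[{\cite[Theorem 5.2.2]{Go}, \cite[Chapter 6]{Is}}]\label{homocyclic}
Let $N\rtimes H$ be a Frobenius group with abelian kernel. Then $N$ is a direct product of $H$-stable subgroups of the form $(\Z/p^u)^r$ with $p$ prime. The group $H$ acts freely on the non-identity elements of every $H$-stable section of $N$.
\end{theorem}

\section{Preliminaries}

\begin{theorem}[Saltman \cite{Sa1,Sa2}; see also \cite{Ka2}]\label{lift}
For a finite group $G$ the following are equivalent.

{\rm(1)} $k(G)$ is retract $k$-rational.

{\rm(2)} There is a $G$-torsor over an open subset of an affine space over $k$ such that every $G$-torsor over every field $E\supset k$ is its fibre at an $E$-point.

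{\rm(3)} For every local $k$-algebra $A$ with residue field $E$, the map $H^1(A,G)\to H^1(E,G)$ is surjective.
\end{theorem}

In particular retract rationality of $k(G)$ is preserved when $k$ is enlarged. It also depends only on the stable isomorphism class of $k(G)$ \cite{Sa2}. We use freely the no-name lemma: a linear action on additional variables does not change the stable isomorphism class of the quotient by a generically free action.

\begin{theorem}[{Saltman; see \cite[Theorems 3.5 and 3.7]{Ka2}}]\label{saltman}
{\rm(1)} If $k(N\rtimes H)$ is retract $k$-rational, so is $k(H)$.

{\rm(2)} If $N$ is abelian of order prime to $|H|$, and $k(N)$ and $k(H)$ are retract $k$-rational, so is $k(N\rtimes H)$.

{\rm(3)} If $N$ is abelian and its Sylow $2$-subgroup has exponent $n$, then $k(N)$ is retract $k$-rational if and only if $\ch k=2$ or $k(\zeta_n)/k$ is cyclic.
\end{theorem}

The next two lemmas are standard.

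\begin{lemma}\label{ext}
Let $B$ be a normal subgroup of $G$ such that $k(G/B)$ is retract $k$-rational. Then $k(G)$ is retract $k$-rational in each of the following cases.

{\rm(1)} $B$ is abelian, and for every local $k$-algebra $A$ with residue field $E$, every $G/B$-torsor over $A$ lifts to $G$, and $H^1(A,B')\to H^1(E,B')$ is surjective for the corresponding twist $B'$ of $B$.

{\rm(2)} $\ch k=p$ and $B$ is a $p$-group.
\end{lemma}

\begin{proof}
(1) Given a $G$-torsor over $E$, lift its quotient by $B$ to $A$, and then to $G$. The closed fibre differs from the given torsor by a class in $H^1(E,B')$, which lifts to $A$. Apply Theorem \ref{lift}.

(2) By induction we may assume that $B$ is elementary abelian. Then (1) applies, because the Artin--Schreier sequence exhibits $B'$ as the kernel of an \'etale isogeny of vector groups.
\end{proof}

\begin{lemma}\label{central}
Let $\ch k\ne2$, let $\widetilde G$ be a central extension of $G$ by $\{\pm1\}$, and let $V$ be a faithful representation of $\widetilde G$. Let $G$ act faithfully on a geometrically integral variety $S$, and let $\beta\in\operatorname{Br}(k(S)^G)$ be the obstruction to lifting the generic $G$-torsor to $\widetilde G$. Then $k(S\times V)^{\widetilde G}$ is stably isomorphic to the function field of any Severi--Brauer variety of class $\beta$.
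\end{lemma}

\begin{proof}
We may replace $V$ by a non-zero representation $W$ on which $-1$ acts as $-1$. Then $(S\times W)/\widetilde G$ is generically a $\Gm$-torsor over $(S\times\PP(W))/G$, which is generically a Severi--Brauer variety of class $\beta$. Severi--Brauer varieties of the same class are stably birational.
\end{proof}

\section{Kernels of even order}

In this section $n\ge8$ is a power of $2$, $\ch k=0$ and $K=k(\zeta_n)$. Until the proof of Theorem \ref{even} we assume that
\[
\Gamma=\Gal(K/k)=\{1,\sigma,\tau,\sigma\tau\},\qquad
\sigma\zeta_n=\zeta_n^{-1},\quad\tau\zeta_n=-\zeta_n,
\]
and that $\Gamma$ is the inertia group of a discrete valuation $v$ of $K$. The residue characteristic is then $2$.

\begin{lemma}\label{field}
There are an extension $k_1$ of $k$ such that $K_1=K\otimes_kk_1$ is a field, a $\Gamma$-invariant valuation $v:K_1^\times\to\Q$, and integral elements $t\in k_1$, $\xi_1,\xi_2\in K_1$ with the following properties.

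{\rm(1)} $v(k_1^\times)=\Q$, $v(t)=1$ and $v(2)\ge6$.

{\rm(2)} $\sigma\xi_1=t^3-\xi_1$, $\sigma\xi_2=\xi_2$, $\tau\xi_1=\xi_1$ and $\tau\xi_2=t^3-\xi_2$.

{\rm(3)} Let $\kappa\subset\kappa'$ be the residue fields of $k_1\subset K_1$. The residues of $\xi_0=1$, $\xi_1$, $\xi_2$, $\xi_3=\xi_1\xi_2$ form a basis of $\kappa'$ over $\kappa$, and $\kappa'^{\,2}\subset\kappa$.
\end{lemma}

\begin{proof}
Normalize $v$ so that $v(K^\times)=6\Z$. Since $\Gamma$ is a wild inertia group, $v(gx-x)\ge v(x)+6$ for $g\in\Gamma$, $x\in K$.

Let $K_1$ be the quotient field of $K[t^\gamma:\gamma\in\Q][\xi_1,\xi_2]$, where $t,\xi_1,\xi_2$ are variables. Give the monomial $ct^\gamma\xi_1^a\xi_2^b$ the value $v(c)+\gamma$, and give a polynomial the least value of its monomials. Let $\Gamma$ fix every $t^\gamma$ and act on $\xi_1,\xi_2$ by (2). Put $k_1=K_1^\Gamma$. The inequality
\begin{equation}\label{depth}
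v(gx-x)\ge v(x)+3\qquad(g\in\Gamma)
\end{equation}
holds for monomials, hence for all $x\in K_1$.

Thus $t^{-3}(\sigma-1)$ and $t^{-3}(\tau-1)$ induce $\kappa$-derivations of $\kappa'$. They take the values $1,0$ and $0,1$ on the residues of $\xi_1,\xi_2$. So the four residues in (3) are linearly independent, and they form a basis because $[K_1:k_1]=4$. Finally $\xi_i^2-t^3\xi_i\in k_1$ for $i=1,2$.
\end{proof}

We keep the symbols $\xi_j$ for the residues. If $R$ is a $\kappa$-algebra and $y\in R\otimes_\kappa\kappa'$, let $\ell(y)\in R$ be the coefficient of $\xi_3$. Define
\[
U(R)=\{y\in R\otimes_\kappa\kappa':\ y^4=\ell(y)\}.
\]
This is a group under addition, killed by $2$. The variety $U$ is a smooth hypersurface in affine $4$-space. Over $\bar\kappa$ its equation says that $\ell$ is the fourth power of another coordinate, so $U$ is geometrically integral and $\ell$ is non-constant on it.

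Call a valued extension $E$ of $k_1$ \emph{admissible} if its value group is $\Q$ and its residue field $\kappa_E$ is separable over $\kappa$. Then $\kappa_E\otimes_\kappa\kappa'$ is a field. Hence $K\otimes_kE$ is a field, its valuation is $v(\sum x_j\xi_j)=\min v(x_j)$, and \eqref{depth} holds in it. Let $T$ be the norm one torus of $K/k$.

\begin{lemma}\label{reduction}
Let $E$ be admissible. Every $w\in T(E)$ has the form $1+t^2u$ with $v(u)\ge0$. The map $w\mapsto\bar u$ is a homomorphism $T(E)\to U(\kappa_E)$ which kills all elements $gx/x$ with $g\in\Gamma$. It is surjective if $E$ is henselian.
\end{lemma}

\begin{proof}
Let $u=\sum u_j\xi_j$ be integral, and let $e_1,\dots,e_4$ be the elementary symmetric functions of its conjugates. Then
\[
e_1=4u_0+2t^3(u_1+u_2)+t^6u_3.
\]
Let $b_1,b_2,b_3$ be the elementary symmetric functions of the differences $gu-u$. They have value at least $6$, by \eqref{depth} and because $b_1=e_1-4u$. Since
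\[
e_2=6u^2+3ub_1+b_2,\qquad e_3=4u^3+3u^2b_1+2ub_2+b_3,
\]
the values of $e_1,e_2,e_3$ are all at least $6$. Also $\bar e_4=\bar u^4$.

If $\Nm w=1$ and $w\ne1$, then $v(w)=0$, so $w=1+cu$ with $c\in E$, $v(c)\ge0$ and $v(u)=0$. From $e_1+ce_2+c^2e_3+c^3e_4=0$ we get $v(c)\ge2$.

Now apply the estimates over $k_1(u_0,\dots,u_3)$, with variables $u_j$ and the Gauss valuation. They show that $t^{-8}(\Nm(1+t^2u)-1)$ is a polynomial with integral coefficients whose reduction is $\ell(\bar u)+\bar u^4$. So the map takes values in $U(\kappa_E)$, and Hensel's lemma gives the surjectivity. The map is clearly a homomorphism, and it kills $gx/x$ by \eqref{depth}.
\end{proof}

We pass from cyclic extensions to tori in the usual way (cf.\ \cite{CTS}). Let $T_0(A)\subset T(A)$ be generated by the elements $gx/x$ with $g\in\Gamma$ and $x\in(K\otimes_kA)^\times$.

\begin{lemma}\label{torus}
For semilocal $k$-algebras $A$ there is a natural homomorphism $H^1(A,\Z/n)\to T(A)/T_0(A)$. If $E$ is admissible and henselian, the induced homomorphism $H^1(E,\Z/n)\to U(\kappa_E)$ is surjective.
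\end{lemma}

\begin{proof}
Let $I\subset\Z[\Gamma]$ be the ideal generated by $\sigma+1$ and $\tau-1-n/2$. Then
\[
\Z[\Gamma]/I\simeq\Z/n\oplus\Z/(1+n/4).
\]
The first summand is the Galois module $\mu_n$, and the second has odd order. Let $Y$ be the torus with character module $I$. The kernel of $R_{K/k}\Gm\to Y$ is the product of $\Z/n$ and a group scheme of odd order. By Hilbert's Theorem 90, $H^1(A,\Z/n)$ is the $2$-primary part of the torsion group $Y(A)/(K\otimes A)^\times$.

The ideal $I$ is also generated by $\sigma+1$ and $\alpha=\frac n4(\sigma-1)+\tau-1$. Only the trivial character of $\Gamma$ vanishes on $\alpha$, so $\Z[\Gamma]\alpha$ is the character module of $T$. Since $(\tau-1)(\sigma+1)=(\sigma+1)\alpha$, the group $\Gamma$ acts trivially on the cyclic module $I/\Z[\Gamma]\alpha$. The augmentation shows that this module is $\Z$. We obtain an exact sequence
\[
1\to\Gm\to Y\to T\to1.
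\]
The map $Y(A)\to T(A)$ is surjective, and it sends the image of $x\in(K\otimes A)^\times$ to $x^\alpha\in T_0(A)$. This defines the homomorphism. The last assertion follows from Lemma \ref{reduction}, because $U(\kappa_E)$ is killed by $2$.
\end{proof}

The next lemma will be applied to the eigenvalues of an inertia group.

\begin{lemma}\label{doubling}
Let $\varphi_1,\dots,\varphi_r\in[-\frac13,\frac23)$ be non-zero, where $r\geq1$. Suppose that $\varphi_{j'}\equiv2\varphi_j\pmod\Z$ for some permutation $j\mapsto j'$. Let $c$ and $c'$ be the numbers of indices with $\varphi_j\ge\frac13$ and with $\varphi_j<-\frac16$ respectively. Then $c\ge1$ and
\[
\textstyle\sum_j\varphi_j=c-c'\ge0.
\]
If $c=1$, then some $\varphi_j$ equals $\pm1/(2^r-1)$.
\end{lemma}

\begin{proof}
The integer $\varepsilon_j=2\varphi_j-\varphi_{j'}$ is $1$ if $\varphi_j\ge\frac13$, is $-1$ if $\varphi_j<-\frac16$, and is $0$ otherwise. Summing gives $\sum\varphi_j=c-c'$. If $\varepsilon_j=-1$, then $\varepsilon_{j'}=1$; hence $c'\le c$.

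Since $\varphi_j\neq0$, each cycle of the permutation contains an index with $\varepsilon_j\ne0$, and so one with $\varepsilon_j=1$. If $c=1$ there is just one cycle. Go once around it, starting after the index with $\varepsilon_j=1$. The starting value $\varphi$ satisfies $(2^r-1)\varphi=1-2c'=\pm1$.
\end{proof}

Let $H$ be a group of odd order acting linearly on $M=\F_2^r$, freely on $M\setminus\{0\}$. If $H$ is cyclic, then $M$ is a direct sum of finite fields on which $H$ acts by multiplication. In that case let $P\in\F_2[X_1,\dots,X_r]$ be the product of their norm forms. It is $H$-invariant, and over $\bar\F_2$ it is the product of the coordinates in a basis of eigenvectors for $H$.

\begin{lemma}\label{poles}
Let $\kappa_1$ be a separable extension of $\kappa$, let $F=\kappa_1(z)$, and let $O\subset F$ be the local ring of a closed point of $\PP^1_{\kappa_1}$. Let $R$ be an $H$-Galois algebra over $F$, and let
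\[
y=(y_1,\dots,y_r)\in(U(R)\otimes M)^H,\qquad y_i=\textstyle\sum_{j=0}^3y_{ij}\xi_j.
\]

{\rm(1)} If $H$ is cyclic, then $P(y_{13},\dots,y_{r3})\in O$.

{\rm(2)} Suppose that $H$ is not cyclic, and let $D_1,\dots,D_{3r}$ be $\kappa$-derivations of $O$. Then $\Delta=\det(D_ay_{ij})\in O$, where $1\le a\le3r$, $1\le i\le r$ and $0\le j\le2$.
\end{lemma}

\begin{proof}
Both elements are $H$-invariant, since matrices in $GL_r(\F_2)$ have determinant $1$. So they lie in $F$. To compute their values, we replace $O$ by its strict henselization and $F$ by the quotient field of the latter. The derivations extend.

The ring $O'=O\otimes_\kappa\kappa'$ is a strict henselization of a local ring of the projective line over the field $\kappa_1\otimes\kappa'$, so it is a discrete valuation ring. Let $F'$ be its quotient field. Squares of elements of $O'$ lie in $O$, so the ramification index of $O'$ over $O$ is $1$ or $2$. Let $\pi$ be a uniformizer of $O$. If the index is $2$, take $\pi=\varpi^2$ with $\varpi$ a uniformizer of $O'$. In this proof $v$ is the valuation with $v(\pi)=1$.

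Replace $R$ by one of its field factors. As $|H|$ is odd, this factor is $F(\pi^{1/e})$, with Galois group $\langle h\rangle\subset H$ of order $e$.

\medskip
Step 1. We bound the poles of $y$. If the index is $1$, then $v(\ell(x))\ge v(x)$ for $x\in F'$. If it is $2$, then $v(\ell(x))\ge\lfloor v(x)\rfloor\ge v(x)-\frac12$. These bounds remain true on $F'(\pi^{1/e})$, because the numbers $a/e$ with $0\le a<e$ are distinct modulo $\frac12\Z$. Since $y_i^4=\ell(y_i)$, we obtain
\begin{equation}\label{bound}
v(y_i)\ge0\quad\text{(index $1$)},\qquad v(y_i)\ge-\tfrac16\quad\text{(index $2$)}.
\end{equation}
If $e=1$, it follows that $y_i\in O'$, and both assertions hold. Assume that $e>1$.

Let $x_1,\dots,x_r$ be the coordinates of $y$ in a basis of $M\otimes\bar\F_2$ consisting of eigenvectors for $h$. If $H$ is cyclic, use the basis in which $P$ is the product of the coordinates. The $x_j$ are $\bar\F_2$-linear combinations of the $y_i$. So they satisfy \eqref{bound}, and $\ell(Dx_j)=0$ for every $\kappa$-derivation $D$, because $\ell(Dy_i)=D(y_i^4)=0$. Up to a unit, $\Delta$ may be computed from the $x_j$.

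Since $y$ is $h$-invariant, $x_j\in\pi^{\varphi_j}F'$, where $\varphi_j\in\frac1e\Z\cap[-\frac13,\frac23)$ is determined by the $j$-th eigenvalue of $h$. No eigenvalue is $1$, and squaring permutes the eigenvalues. So Lemma \ref{doubling} applies.

\medskip
Step 2. We prove (1). We have $P(y_{13},\dots,y_{r3})=(x_1\cdots x_r)^4$, so only index $2$ needs attention. If $x_j\ne0$, then $2v(x_j)\equiv\varphi_{j'}\pmod\Z$ and $2v(x_j)\ge-\frac13$. Hence $2v(x_j)\ge\varphi_{j'}$, and $\sum v(x_j)\ge0$.

\medskip
Step 3. We prove (2) for index $1$. Write $x_j=\pi^{\theta_j}f_j$ with $0<\theta_j<1$ and $\theta_j\equiv\varphi_j$. Then $f_j\in O'$, the sum $\sum\theta_j$ is a positive integer, and
\[
\pi^{-\theta_j}D_ax_j=D_af_j+\theta_jf_j\,D_a\pi/\pi.
\]
The right side gives an integral matrix plus a matrix of rank at most one with at most a simple pole. Hence $v(\Delta)\ge3\sum\theta_j-1\ge0$.

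\medskip
Step 4. We prove (2) for index $2$. Write $x_j=\pi^{\theta_j}f_j$ with $-\frac16\le\theta_j<\frac56$ and $\theta_j\equiv\varphi_j$. Put $J=\{j:\theta_j\ge\frac13\}$. By Lemma \ref{doubling},
\[
\textstyle\sum\theta_j=c,\qquad|J|=c+c'\le2c.
\]
Put $\Lambda_j=\varpi^{-1}O'$ for $j\in J$ and $\Lambda_j=O'$ otherwise, and let $\Lambda=\bigoplus\Lambda_j$. By \eqref{bound}, $f=(f_j)\in\Lambda$. Since $D_a\pi=D_a(\varpi^2)=0$, we have $D_ax_j=\pi^{\theta_j}D_af_j$.

Let $f^*$ be obtained from $f$ by replacing the entries outside $J$ by $0$. For $j\in J$ we have $D_af_j=\varpi^{-1}D_a(\varpi f_j)+\varpi^{-1}f_jD_a\varpi$. Therefore
\[
D_af\in\Lambda^+\cap(\ker\ell)^r,\qquad\text{where }\Lambda^+=\Lambda+O'\varpi^{-1}f^*.
\]
We count lengths over $O$. The module $O'/\varpi O'$ has length $2$, so $\Lambda^+/\Lambda$ has length at most $2$. The pairing $(x,x')\mapsto\ell(xx')$ on $O'$ is perfect, so $\ell(O')=O$ and $\ell(\varpi^{-1}O')=\pi^{-1}O$. Thus $O'\cap\ker\ell$ has colength $2-1=1$ in $\varpi^{-1}O'\cap\ker\ell$. It follows that the standard lattice $(O'\cap\ker\ell)^r=O^{3r}$ has colength at most $|J|+2$ in $\Lambda^+\cap(\ker\ell)^r$. Hence
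\[
v(\Delta)\ge3c-|J|-2\ge c-2.
\]
If $c=1$, then $2^r-1$ divides $e$ by Lemma \ref{doubling}. But $|H|\le2^r-1$, so $H=\langle h\rangle$ would be cyclic. Thus $c\ge2$ and $v(\Delta)\ge0$.
\end{proof}

For an admissible field $E$ and $\gamma\in\Q$, let $v_\gamma$ be the valuation of $E(z)$ given by $v_\gamma(\sum a_jz^j)=\min(v(a_j)+j\gamma)$. Its residue field is a rational function field $\kappa_E(\bar z)$, where $\bar z$ is the residue of $z/t^\gamma$.

\begin{lemma}\label{radius}
Let $\Phi$ be a finite tuple of elements of $E(z)$, integral for every $v_\gamma$. Suppose that $\Phi(0)$ and $\Phi(\infty)$ are defined and integral and have different residues. Then for some $\gamma$ the residue $\bar\Phi$ for $v_\gamma$ is non-constant, is regular at $\bar z=0$, and takes there the value $\overline{\Phi(0)}$.
\end{lemma}

\begin{proof}
The function $\gamma\mapsto\min_iv_\gamma(\Phi_i-\Phi_i(0))$ is continuous, non-negative and piecewise affine, with finitely many break points, all rational. It is positive for $\gamma\gg0$ and zero for $\gamma\ll0$. Let $\gamma$ be its largest zero. If $v_\gamma(\Phi_i-\Phi_i(0))=0$, the slope of this value to the right of $\gamma$ is positive. This slope is the order at $\bar z=0$ of the non-zero residue of $\Phi_i-\Phi_i(0)$.
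\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Suppose that $k(G)$ is retract $k$-rational, where $G=N\rtimes H$. The hypothesis forces $n\ge8$, so $|H|$ is odd.

\medskip
Step 1. By Theorems \ref{homocyclic} and \ref{saltman}(1) we may assume that $N=(\Z/n)^r$. Put $M=N/2N$. A non-cyclic subgroup of $(\Z/n)^\times$ contains $\{\pm1,\pm1+n/2\}$. After enlarging $k$ we are therefore in the situation of this section.

For an admissible field $E$, Lemmas \ref{reduction} and \ref{torus} give a map
\begin{equation}\label{inv}
H^1(E,N)\to U(\kappa_E)^r=U(\kappa_E)\otimes M.
\end{equation}
It is natural in the valued field $E$. Being additive in each coordinate, it commutes with $\operatorname{Aut}(N)$.

Let $\kappa_1$ be the function field of $U^r$, and let $\omega=(\omega_{ij})\in U(\kappa_1)^r$ be the generic point. The field $\kappa_1$ is separably generated over $\kappa$ of transcendence degree $3r$. Choose an admissible henselian field $E$ with $\kappa_E=\kappa_1$, and an $N$-torsor over $E$ which \eqref{inv} sends to $\omega$.

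\medskip
Step 2. Let $A$ be the semilocal ring of $\PP^1_E$ at $0$ and $\infty$. Apply Theorem \ref{lift}(2) and join two points by a line. We get a $G$-torsor over $A$ whose fibre at $0$ is induced from the chosen $N$-torsor and whose fibre at $\infty$ is trivial.

This torsor gives an $H$-Galois algebra $B$ over $A$ and a class in $H^1(B,N)$ which is invariant under the diagonal action of $H$. By Lemma \ref{torus}, represent the $r$ components of this class by elements
\[
w_i=1+t^2\textstyle\sum_{j=0}^3u_{ij}\xi_j\in T(B),\qquad u_{ij}\in B.
\]
The fibres of $B$ at $0$ and $\infty$ are products of $|H|$ copies of $E$. By Lemma \ref{reduction} the values of $(u_{ij})$ there are integral. Their residues are the points $h\omega$ $(h\in H)$ over $0$, and are zero over $\infty$.

Let $\gamma\in\Q$. The algebra $B\otimes_AE(z)$ is unramified at $v_\gamma$, because $|H|$ is odd, the residue characteristic is $2$, and the value group is divisible. Its residue algebra $R$ is thus $H$-Galois over $\kappa_1(\bar z)$, and every extension of $v_\gamma$ to a field factor is admissible. So the $u_{ij}$ are integral at all these extensions. By the naturality of \eqref{inv}, their residues $y_{ij}$ form a point $y\in(U(R)\otimes M)^H$.

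\medskip
Step 3. Suppose that $H$ is cyclic. Lift $P$ to a polynomial over $\Z$, and put
\[
\Phi=\Tr_{B/A}P(u_{13},\dots,u_{r3}).
\]
Since $|H|$ is odd, the residue of $\Phi$ for $v_\gamma$ is $P(y_{13},\dots,y_{r3})$. By Lemma \ref{poles}(1) it has no pole, so it is constant for every $\gamma$. But the residues of $\Phi(0)$ and $\Phi(\infty)$ are $P(\omega_{13},\dots,\omega_{r3})\ne0$ and $0$. This contradicts Lemma \ref{radius}.

\medskip
Step 4. Suppose that $H$ is not cyclic. Let $\Phi$ consist of the coefficients of all the polynomials $\prod_{h\in H}(X-hu_{ij})$. Choose $\gamma$ by Lemma \ref{radius}, and write $z$ for $\bar z$.

Since $\bar\Phi$ is non-constant, there is a largest $s\ge0$ such that all $y_{ij}$ lie in $\kappa_1R^{2^s}$. This algebra is $H$-Galois over $\kappa_1(z^{2^s})$. Replace $R$ by it and $z$ by $z^{2^s}$. Then $D_0y\ne0$ for $D_0=\partial/\partial z$, and the value of $\bar\Phi$ at $0$ is unchanged.

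Let $D_1,\dots,D_{3r}$ be a basis of the $\kappa$-derivations of $\kappa_1$, extended by $D_az=0$. We claim that $D_1y,\dots,D_{3r}y$ are linearly independent over $\kappa_1(z)$. Otherwise some $\sum f_aD_a$ kills $y$, where the $f_a$ are regular at $0$ and do not all vanish there. It then kills $\bar\Phi$. So $\sum f_a(0)D_a$ kills the coefficients of every polynomial $\prod_h(X-(h\omega)_{ij})$. The multiplicity of a root of this polynomial is the order of a subgroup of $H$, hence odd. So the derivation kills the roots as well. This is impossible, because the $\omega_{ij}$ generate $\kappa_1$ over $\kappa$.

All the vectors $D_ay$ lie in $((R\otimes\ker\ell)\otimes M)^H$, which has dimension $3r$ over $\kappa_1(z)$ by Galois descent. Thus $D_1y,\dots,D_{3r}y$ is a basis of this space. Let $\Delta_a$ be the determinant of Lemma \ref{poles}(2) for $D_1,\dots,D_{3r}$, with $D_a$ replaced by $D_0$. By that lemma $\Delta_a$ is a polynomial in $z$. The derivation $z^2D_0$ preserves the local ring at infinity, so $z^2\Delta_a$ is regular there. Hence $\Delta_a=0$ for all $a$. By Cramer's rule $D_0y=0$, a contradiction.
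\end{proof}

\section{Frobenius complements}

We now treat the cores listed in Theorem \ref{structure}, beginning with the quaternion groups.

\begin{lemma}\label{quat}
If $\ch k\ne2$ and $(*_n)$ holds, then $k(Q_{2n})$ is retract $k$-rational.
\end{lemma}

\begin{proof}
Steps 1 and 2 do not use $(*_n)$.

\medskip
Step 1. Put $L=k(\eta_n)$ and $m=[L:k]$. Let $SO_2$ be the norm one torus of $k[i]\subset\HH$. The group $SO_2(L)$ has an element $g$ of order $n$, and $Q=Q_{2n}=\langle g,j\rangle$. The group $\Gal(L/k)$ acts faithfully on $\langle g\rangle$ and fixes $i$. So it is cyclic, with a generator $\tau$ satisfying $\tau g=g^s$, where $s>1$ and $s\equiv1\pmod4$.

If $m>1$, then $(s^m-1)/n$ is odd. If $m=1$, choose $s$ so that this holds. If $\ch k=p>0$, we also take $s$ divisible by $p$. Then the equation $\tau x=x^s$ defines an \'etale subgroup $\langle g\rangle\times Z'$ of $R_{L/k}SO_2$, with $Z'$ of odd order. Put $Q^+=Z'\rtimes Q$, and let it act by left multiplication on the $k$-space $V=\HH_L$.

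\medskip
Step 2. We claim that $V/Q^+$ is birational to the $k$-variety
\[
X=\{(w,\lambda)\in\HH_L^\times\times L^\times:\ \Nrd w=\lambda/\tau\lambda\}.
\]
For $v=u+u'j$ with $u,u'\in L[i]$, put
\[
f(v)=\Big(\frac{uu'}{\bar u\bar u'}\Big)^{(s-1)/4},\qquad
w=(\tau v)^{-1}f(v)\,v,\qquad\lambda=\Nrd v.
\]
We have $f(jv)=f(v)^{-1}$, and $f(xv)=x^{s-1}f(v)$ for $x\in R_{L/k}SO_2$. So $(w,\lambda)$ is a $Q^+$-invariant rational map to $X$.

Put $\xi=v^{-1}iv$. Then
\[
\tau\xi=w\xi w^{-1},\qquad
\tau^{m-1}(w)\cdots\tau(w)w=v^{-1}\Big(\prod_a\tau^af(v)\Big)v.
\]
For general $v$ the last element is not scalar, so these identities show that $w$ determines $\xi$ up to a single sign. Suppose that $v'$ has the same image as $v$. Replacing $v'$ by $jv'$ if necessary, we find $v'=xv$ with $x\in R_{L/k}SO_2$, and then $\tau x=x^s$. The argument is valid over the dual numbers as well. So $V/Q^+\dashrightarrow X$ is generically injective and unramified. Both varieties are geometrically integral of dimension $4m$, and the claim follows.

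\medskip
Step 3. If $L=k$, then $X=SL_1(\HH)\times\Gm$. If $\HH_L$ is split, then $X\simeq R_{L/k}(SL_2\times\Gm)$. In both cases $X$ is rational. By Hilbert's Theorem 90, every $Q^+$-torsor over a field containing $k$ is the fibre at a rational point of any given dense open subset of $V/Q^+$. So $Q^+$ has the lifting property of Theorem \ref{lift}(3), and so does its retract $Q$.
\end{proof}

For $n=8$ the next theorem extends results of Serre \cite[Theorem 34.7]{GMS} and of Hoshi, Kang and Yamasaki \cite{HKY}. We use Serre's method of cohomological invariants: if $k(G)$ is retract $k$-rational, then every normalized unramified invariant of $G$ vanishes \cite[Corollary 6.6]{Mer}.

\begin{theorem}\label{negative}
Let $G$ be a finite group with Sylow $2$-subgroup $Q=Q_{2n}$. If $\ch k\ne2$ and $(*_n)$ fails, then $k(G)$ is not retract $k$-rational.
\end{theorem}

\begin{proof}
Here $\ch k=0$, $n\ge8$, and $\HH_L$ is a division algebra. Enlarging $k$ inside $L$, we may assume that $L=k(\sqrt a)\neq k$ with $a=\eta_n^2\in k$. Then $\eta_{n/2}\in k$.

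A $Q$-torsor over a field $E\supset k$ gives a class $\lambda$ in
\[
H^1(E,R_{L/k}SL_1(\HH))=(L\otimes E)^\times/\Nrd(\HH_{L\otimes E}^\times).
\]
Define $I=(-1,-1,\Nm\lambda)\in H^3(E,\Z/2)$. This is the corestriction of $(-1,-1,\lambda)$, so it is a well-defined normalized invariant. For the generic torsor over $k(V)^Q$ we may take $\lambda=\Nrd v$, in the notation of Lemma \ref{quat}.

\medskip
Step 1. $I$ is unramified. On $X$ we have $\Nm\lambda=\Nrd(\tau(\lambda)w)$. So over $L$ the invariant vanishes on the generic torsor, and hence identically \cite[Theorem 12.3]{GMS}. Consider a discrete valuation of $E$ trivial on $k$. If the completion contains $L$, then $I$ vanishes there. Otherwise $\Nm\lambda$ has even value. In both cases the residue is zero.

\medskip
Step 2. $I\ne0$. As $[k(V)^Q:k(X)]$ is odd, it suffices to work over $k(X)$. Write $\tau(\lambda)w=w_0(1+\sqrt a\,x)$ with $w_0,x\in\HH$. The equation of $X$ says that $x$ is pure and
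\[
\mu\Nrd w_0=\Nm\lambda,\qquad\text{where }\mu=1+a\Nrd x.
\]
Thus $k(X)$ is rational over the function field of the form $q=\mu\langle1,1,1,1\rangle\perp\langle-1,a\rangle$ over $F=k(x)$, and our class is $(-1,-1,\mu)$.

Over $F$ this class is non-zero. Indeed its residue along $\mu=0$ is the class of $\HH$ over the function field of $\langle1,a,a,a\rangle$. This form has non-square determinant, so $\HH$ stays non-split by the subform theorem \cite[Chapter 4]{Sc}.

Suppose that the class vanishes over $F(q)$. By the Merkurjev--Suslin theorem the corresponding Pfister form becomes hyperbolic, so it is similar to $q\perp c\langle1,-a\rangle$ for some $c$. Over $F(\sqrt a)$ the Pfister form is then hyperbolic, and so is $q$. Hence $\HH$ splits over $L(x)$, a contradiction.

\medskip
Step 3. $I$ vanishes on torsors induced from proper subgroups of $Q$. For the two maximal subgroups isomorphic to $Q_n$, this follows from Step 1 and Lemma \ref{quat}.

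For a $\langle g\rangle$-torsor, choose $\lambda$ to represent its class in $H^1(L\otimes E,SO_2)$, and put $\beta=(-1,\Nm\lambda)$. Over $E(\sqrt{-a})$ the element $\Nm\lambda$ is a sum of two squares, so $\beta$ splits. Over $E(\sqrt a)$ the class $\beta$ is $1+s$ times a class in $H^1(SO_2)$, so it splits too. Hence $(a)\cup\beta=(-a)\cup\beta=0$, and $I=(-1)\cup\beta=0$.

\medskip
Step 4. For a $G$-torsor $\mathcal P$ over $E$, let $I_G(\mathcal P)$ be the corestriction to $E$ of $I(\mathcal P\to\mathcal P/Q)$. This invariant is normalized and unramified. On a torsor induced from $Q$ it is a sum over the double cosets of $Q$ in $G$. By Step 3, only the cosets in $N_G(Q)/Q$ contribute. Their number is odd, and they act on $Q$ by inner automorphisms, since $\operatorname{Aut}(Q)$ is a $2$-group. So $I_G$ restricts to $I$, and $I_G\neq0$.
\end{proof}

Kang and Zhou \cite{KZ} prove that $k(\widehat S_4)$ is rational when $\ch k\ne2,3$ and $k(\zeta_8)/k$ is cyclic. We need a version which includes characteristic $3$.

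\begin{lemma}\label{oct}
If $\ch k\ne2$ and $(*_8)$ holds, then $k(\widehat S_4)$ is stably $k$-rational.
\end{lemma}

\begin{proof}
Step 1. Let $S_4$ act on $k^3$ by permutations and even sign changes. It preserves the conic $C:\sum u_i^2=0$ of $\HH$. For an $S_4$-torsor, let $\mathfrak q$ be the Brauer class of the twisted conic and $d$ the discriminant. The preimage of $S_4$ in $\HH^\times$ is generated by the scalars, $\widetilde A_4$ and $1+i$, whereas $\widehat S_4$ is generated by $\widetilde A_4$ and $(1+i)/\sqrt2$. Comparing the two cocycles, we find that the obstruction to lifting the torsor to $\widehat S_4$ is
\begin{equation}\label{obs}
\mathfrak q+(-1,-1)+(2,d).
\end{equation}

Put $b=-1$ if $\sqrt2\in k$, and $b=2$ otherwise. Let $B=k[X]/(X^2-b)$ and $S=R_{B/k}C$. If \eqref{obs} vanishes, then $B$ splits $\mathfrak q$. So the twist of $S$ by the generic $\widehat S_4$-torsor is rational. By Lemma \ref{central}, it suffices to represent \eqref{obs} over $k(S)^{S_4}$ by a conic whose function field is $k$-rational.

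\medskip
Step 2. Over $\bar k$ a point of $S$ is a pair $(u,\bar u)\in C\times C$, and conjugation in $B$ interchanges $u$ and $\bar u$. Put $t_i=u_i/\bar u_i$. Since $\sum u_i\bar u_it_i^{\pm1}=0$,
\begin{equation}\label{prop}
(u_1\bar u_1:u_2\bar u_2:u_3\bar u_3)=
\Big(\frac{t_2}{t_3}-\frac{t_3}{t_2}:\frac{t_3}{t_1}-\frac{t_1}{t_3}:\frac{t_1}{t_2}-\frac{t_2}{t_1}\Big).
\end{equation}
So the ratios of the $t_i$ generate the invariants of the sign changes. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $t_i$. The $S_4$-invariants are generated by the conjugate elements $A=e_1^2/e_2$ and $\bar A=e_2^2/(e_1e_3)$. Put
\[
\nu=A\bar A,\qquad D=e_3^{-2}\prod_{i<j}(t_i-t_j)^2=\nu^2-4\nu(A+\bar A)+18\nu-27.
\]
Conjugation and odd permutations both change the sign of the evident square root of $D$, so $d=bD$.

The vector $u_1u_2u_3\,(u\cdot\bar u)^{-2}e_1^{-2}\,u$ is an equivariant rational function on $C\times C$. It is isotropic, and by \eqref{prop} its scalar product with its conjugate is $\gamma=(\nu-1)/(D\nu^2)$. The twisted quadratic form has determinant $d$, so it is $2\gamma\langle1,-b\rangle\perp\langle-D\rangle$. Hence $\mathfrak q=(b,2(\nu-1))$.

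\medskip
Step 3. If $b=-1$, then \eqref{obs} is $(-1,2(1-\nu))$. The quadric $\Nm\lambda=2(1-\Nm A)$, with $\lambda,A\in B$, has a smooth rational point, so it is rational.

Otherwise $b=2$ and $(-1,-1)=(2,c)$ for some $c\in k^\times$. Then \eqref{obs} is $(2,c(\nu-1)D)$. Introduce coordinates $x,y$ by $1/(A-3)=(x-1)/4+xy\sqrt2/2$, and put $m=\Nm(A-3)$. Substitution gives
\[
D=m^2x(1-6xy^2),\qquad2(\nu-1)=mx(1+x-8xy^2).
\]
So \eqref{obs} is $(2,cf)$ with $f=(1+x-8xy^2)/(1-6xy^2)$. Since $k(x,y)=k(f,y)$, the variety $\Nm\lambda=cf$ is rational.
\end{proof}

In characteristic $0$, the rationality of the threefold in the next proof is a special case of a result of Kuznetsov and Prokhorov \cite{KP}.

\begin{lemma}\label{frames}
Let $\ch k\ne2$, let $Q_8$ be normal in $G$, and put $D=G/Q_8$. If the generic $D$-torsor over $F=k(D)$ lifts to $G$, then $k(G)$ and $k(D)$ are stably isomorphic.
\end{lemma}

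\begin{proof}
Twist a faithful representation $W$ of $G$, and the group $Q_8$, by the lift. Then $k(G)$ is stably isomorphic to the function field over $F$ of the twisted quotient $W'/Q'$. Automorphisms of $Q_8$ extend to $\HH$, so $Q'$ lies in a twist $\HH'$ of $\HH$. By the no-name lemma we may replace $W'$ by $\HH'$.

The quotient $\HH'^\times/Q'$ is a $\Gm$-torsor over $Y=PGL_1(\HH')/(Q'/\pm1)$. Let $W_0$ be the space of pure quaternions in $\HH'$. It contains the three orthogonal lines $l_1,l_2,l_3$ spanned by elements of $Q'$. The variety $Y$ parametrizes triples $(m_1,m_2,m_3)$ of orthogonal anisotropic lines, with Galois permuting the indices as it permutes the $l_i$. Sending $m_i$ to its image in $\PP(W_0/l_i)$ gives a rational map from $Y$ to the Weil restriction of $\PP^1$ along a cubic \'etale algebra.

This map is birational. Over $\bar F$, choose unit vectors $e_i\in l_i$, and let $m_i$ be spanned by $s_ie_i+\sum_{j\ne i}u_{ij}e_j$. Orthogonality means that
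\[
s_iu_{ji}+s_ju_{ij}+u_{ih}u_{jh}=0\qquad(\{i,j,h\}=\{1,2,3\}).
\]
This is a linear system for the $s_i$ with determinant $\pm(u_{12}u_{23}u_{31}+u_{21}u_{32}u_{13})$. Hence $Y$ is $F$-rational.
\end{proof}

\begin{theorem}\label{TO}
{\rm(1)} $k(T_l)$ is retract $k$-rational for every $k$.

{\rm(2)} $k(O_l)$ is retract $k$-rational if $\ch k>0$, or if $\sqrt{-1}\in k$, or if $\eta_{3^l}\in k$ and $(*_8)$ holds.
\end{theorem}

\begin{proof}
The quotients by $Q_8$ are $C_{3^l}$ and $D_{3^l}$, whose invariant fields are retract rational by Theorem \ref{saltman}. If $\ch k=2$, apply Lemma \ref{ext}. Assume that $\ch k\ne2$. Since $T_l\to C_{3^l}$ splits, Lemma \ref{frames} gives (1). We prove (2).

\medskip\noindent\emph{Case 1.} $\ch k=3$.
The kernel of $O_l\to\widehat S_4$ is a $3$-group. Apply Lemmas \ref{oct} and \ref{ext}.

\medskip\noindent\emph{Case 2.} $\ch k>3$, or $\ch k=0$ and $\sqrt{-1}\in k$.
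Here $(-1,-1)=0$. Let $R$ be the cubic extension of $k(D_{3^l})$ given by the quotient $S_3$, and let $d$ be its discriminant. For $\delta\in R^\times$, the square roots of the conjugates of $\delta\Nm\delta$ define an $S_4$-torsor lifting $R$, with twisted conic $\Tr(\delta x^2)=0$. By \eqref{obs} and Lemma \ref{frames}, it suffices to find $\delta$ for which this conic has class $(2,d)$.

The trace form of $R$ is $\langle1,2,2d\rangle$. So if $\sqrt{-1}\in k$, we take $\delta=1$. If $\sqrt2\in k$, we take $\delta$ of trace zero. There remains the case where $\ch k=p>3$ and both $-1$ and $2$ are non-squares in $\F_p$. The curve
\[
u^2=(2-\rho)(1+\rho),\qquad u'^2=(2+\rho)(1-\rho)
\]
has genus one, so its smooth completion has an $\F_p$-point. At this point $\rho\notin\{0,\pm1,\pm2,\infty\}$, because $-1$ and $2$ are non-squares.

Since $\langle1,2,2d\rangle\simeq\langle3,6,2d\rangle$, there is $\theta\in R$ with $\Tr\theta=0$ and $\Tr\theta^2=6$. Then $s=\theta^3-3\theta$ lies in $k(D_{3^l})$ and is transcendental over $k$, and $d=3(4-s^2)$. Take $\delta=(\theta-\rho)/3$. In the basis $1,\theta,\theta^2$, the form $\Tr(\delta x^2)$ has entries in $\F_p[s]$ and leading principal minors
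\[
-\rho,\qquad-(\rho s-2\rho^2+4),\qquad(s-\rho^3+3\rho)(4-s^2).
\]
On the affine line, the class of its conic can ramify only at the three distinct points $s=2,-2,\rho^3-3\rho$. The residues are the values of $\rho s-2\rho^2+4$, namely $2u^2$, $2u'^2$ and $(uu')^2$. These agree with the residues of $(2,d)$. As $\operatorname{Br}\F_p[s]=0$, the class is $(2,d)$.

\medskip\noindent\emph{Case 3.} $\ch k=0$, $\eta_{3^l}\in k$ and $(*_8)$ holds.
Let $A$ be a local $k$-algebra with residue field $E$. Every twist of $C_{3^l}$ over $A$ by a quadratic character is the $3^l$-torsion of the norm one torus $T'$ of a quadratic \'etale algebra. Since $H^1(A,T')$ is killed by $2$, we have $H^1(A,T'[3^a])=T'(A)/T'(A)^{3^a}$. So every $S_3$-torsor over $A$ lifts to $D_{3^l}$, and every $\widehat S_4$-torsor lifts to $O_l$. Also $T'(A)\to T'(E)$ is surjective by Hilbert's Theorem 90. Apply Lemmas \ref{oct} and \ref{ext}(1).
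\end{proof}

In characteristic $0$ the next lemma is due to Plans \cite{Pl}, who uses a construction of Mestre \cite{Mes}. We check that this argument works in every odd characteristic as well.

\begin{lemma}\label{mestre}
If $\ch k\ne2$, then $k(\widehat S_5)$ is stably isomorphic to $k(\widehat S_4)$, and $k(\widetilde A_5)$ is stably isomorphic to $k(\widetilde A_4)$.
\end{lemma}

\begin{proof}
Let $f$ be a monic quintic with distinct roots $x_i$. Consider the skew matrix with off-diagonal entries $1/(x_i-x_j)$. Its principal $4\times4$ Pfaffians are non-zero rational functions of the roots, since they have poles. Where none of them vanishes, the kernel is spanned by a vector $(c_i)$ with all $c_i\ne0$, which we may choose compatibly with the Galois action. Put
\[
g=f\sum\frac{c_i^2}{X-x_i},\qquad h=f\sum\frac{c_i}{X-x_i}.
\]
Then $f'g-fg'=h^2$, and $g$ is prime to $f$. Conversely, partial fractions show that these two properties determine $g$ up to a scalar, when $\deg g,\deg h\le4$.

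Take $f$ generic subject to $f(0)=0$, and let $F_0=k(x_1,\dots,x_4)^{S_4}$ be its field of coefficients. Put $f_t=f+tg$. Then $f_t'g-f_tg'=h^2$. So $f_t$ determines $g$ up to a scalar, hence $f=f_t-f_t(0)g/g(0)$, and hence $t$. Therefore the coefficients of $f_t$ generate $F_0(t)$, and $f_t$ is a generic quintic.

In $F_0[t][X]/(f_t)$ the element $g$ is a unit and $f_t'g=h^2$. By Euler's formula the form $\Tr(x^2/h^2)$ is unimodular over $F_0[t]$. By Harder's theorem \cite[Chapter 6]{Sc} it is constant. Thus $f_t$ and $f$ have isometric trace forms over $F_0(t)$.

The trace form determines the discriminant, and by Serre's formula \cite{Se} it determines the obstructions for the double covers. So the generic obstruction for $\widehat S_5$ is obtained from that for $\widehat S_4$ by adjoining the variable $t$. Adjoining the square root of the discriminant gives the same statement for $\widetilde A_5$ and $\widetilde A_4$. Apply Lemma \ref{central}.
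\end{proof}

We can now prove the remaining theorems of Section 1. Write $G=N\rtimes H$, and let $H_0$ be the core of $H$. By Theorems \ref{structure} and \ref{saltman} and the Schur--Zassenhaus theorem, if $k(N)$ is retract $k$-rational, then
\begin{equation}\label{core}
k(G)\text{ is retract $k$-rational}\iff k(H_0)\text{ is retract $k$-rational}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{pos}]
In each of the three cases, Theorem \ref{saltman}(3) applies to $N$ and to a cyclic core. So \eqref{core} holds, and we may assume that $H_0$ is not cyclic.

If $\ch k=2$, apply Theorem \ref{TO} to $T_l$ and $O_l$. For the other cores apply Lemma \ref{ext}(2), using the rationality of $k(S_5)$ and of $k(A_5)$ \cite{Ma}.

Let $\ch k\ne2$. The cores $Q_8$, $T_l$ and $\widetilde A_5$ are settled over every $k$ by Lemma \ref{quat}, Theorem \ref{TO} and Lemma \ref{mestre}. The remaining cores contain elements of order $8$. For them $\ch k>0$ or $\sqrt{-1}\in k$, so $(*_n)$ holds for all $n$. Apply Lemmas \ref{quat}, \ref{oct}, \ref{mestre} and Theorem \ref{TO}.
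\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
The necessity of $(*_n)$ is Theorem \ref{negative}. For the converse, $N$ is abelian of odd order, so \eqref{core} holds. Apply Lemmas \ref{quat}, \ref{oct}, \ref{mestre} and Theorem \ref{TO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQ}]
If $G$ has no element of order $8$, apply Theorem \ref{pos}. Otherwise a Sylow $2$-subgroup has exponent $n\ge8$.

If $|N|$ is even, this subgroup lies in $N$. The extension $\Q(\zeta_n)/\Q$ is non-cyclic and totally ramified at $2$, so Theorem \ref{even} applies.

If $|N|$ is odd, the Sylow subgroup is cyclic or generalized quaternion. In the first case $H_0=C_n$, and we apply \eqref{core} and Theorem \ref{saltman}(3). In the second case $(*_n)$ fails, since $\Q(\eta_n)$ is a real field different from $\Q$, and we apply Theorem \ref{negative}.
\end{proof}

\section{Remarks about other fields and other kernels}

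Over an arbitrary infinite field, the results above and Theorem \ref{saltman} decide the retract rationality of $k(G)$ for all Frobenius groups with abelian kernel, apart from two cases. Both require $\ch k=0$, $\sqrt{-1}\notin k$, and an element of order $8$ in $G$. Neither occurs over $\Q$.

In the first case the kernel has even order and $k(\zeta_n)/k$ is not cyclic, but all the inertia groups in Theorem \ref{even} are cyclic. An example is $(C_8\times C_8)\rtimes C_3$ over $\Q(\sqrt7)$. In the second case the core is $O_l$ and $(*_8)$ holds, but $\eta_{3^l}\notin k$. An example is the core $O_2$ over $\Q(\sqrt2)$. We do not know the answer in these two examples.

The assumption that the kernel is abelian cannot be removed from Theorems \ref{mainQ} and \ref{pos}.

\begin{example}
Let $C_5$ act irreducibly on $V=\F_3^4$, and put $S=(\Lambda^2V)^{C_5}$, a space of dimension $2$. Let $N$ be the group of class $2$ and exponent $3$ attached to the Lie ring $V\oplus(\Lambda^2V/S)$. Then $G=N\rtimes C_5$ is a Frobenius group of odd order. Since $V$ has no invariant plane, $S$ contains no non-zero decomposable element. By Bogomolov's formula \cite{Bo}, the unramified Brauer group $B_0(N)$ of $\mathbb C(N)$ is dual to $S$. By \cite{Ka3}, $B_0(G)=B_0(N)^{C_5}\ne0$. So $\mathbb C(G)$ is not retract rational, and neither is $\Q(G)$.
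\end{example}

\end{document}
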